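\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\BB{\mathbb{B}}
\def\OO{\mathcal{O}}
\def\MM{\mathcal{M}}
\def\UU{\mathcal{U}}
\def\mm{\mathfrak{m}}
\def\d{\partial}
\def\lk{\operatorname{lk}}
\def\Tr{\operatorname{Tr}}
\def\Bl{\operatorname{Bl}}
\def\Int{\operatorname{int}}

\title{Distinct simple knots with Legendrian isotopic conormals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Legendrian conormal torus is a complete invariant of knots in $\R^3$. We show that the analogous statement for knots $S^n\subset\R^{n+2}$ is false for every $n\ge3$, starting with $3$-spheres in $\R^5$. It fails even for simple knots: arbitrarily many of these, with pairwise non-homeomorphic exteriors, can have Legendrian isotopic conormals. The isotopies come from handle slides over a M\"obius band, and the knots are told apart by a Pfaffian of the Blanchfield pairing.
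\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conormals of knots in higher dimensions}

A smooth knot $K\cong S^n\subset\R^{n+2}$ has a unit conormal bundle $\Lambda_K\cong S^n\times S^1$, which is Legendrian in the cosphere bundle $ST^*\R^{n+2}$. How much of $K$ can be recovered from the Legendrian isotopy class of $\Lambda_K$ is a basic test of what the symplectic geometry of cotangent bundles knows about smooth topology.

For $n=1$ essentially nothing is lost. Shende \cite{Sh} proved with sheaves that $\Lambda_K$ determines $K$ up to mirroring, and determines the oriented knot once its meridian and longitude are marked. Ekholm, Ng and Shende \cite{ENS} obtained this from an algebraic invariant, the enhanced knot contact homology of $\Lambda_K\cup\Lambda_p$, where $\Lambda_p$ is a cotangent fiber sphere.

In higher dimensions the conormal is known to be a nontrivial invariant. Asplund \cite{As} related its wrapped Floer cohomology to Alexander modules and distinguished certain knots with group $\Z$ from the unknot. Okamoto \cite{Ok} distinguished the conormals of other submanifolds. The natural first class in which to seek a completeness theorem is that of \emph{simple} knots, whose exteriors have the homotopy groups of a circle in degrees less than $n/2$. For odd $n\ge3$ these are classified by their Seifert forms, or equivalently by their Blanchfield pairings \cite{Le,Ke}.

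\subsection{Main results}

We show that there is no such theorem.

\begin{theorem}\label{thm:main}
For every $n\ge3$ and every $k$, there are $k$ simple knots $S^n\subset\R^{n+2}$ whose exteriors in $S^{n+2}$ are pairwise non-homeomorphic and whose unit conormal bundles are all Legendrian isotopic in $ST^*\R^{n+2}$.
\end{theorem}

The knots thus remain distinct after mirroring or reversing orientation. The isotopies miss $\Lambda_p$ when $p$ is far away. Hence for $n\ge3$ no Legendrian invariant of $\Lambda_K$ or of $\Lambda_K\cup\Lambda_p$, however it is enhanced, is a complete knot invariant. The one remaining dimension, $n=2$, is not settled here.

The isotopies come from a general criterion. Throughout the paper we fix
\[
q\ge2,\qquad d=2q,\qquad m=2q+1,\qquad \epsilon=(-1)^{q+1},\qquad R=\Z[t^{\pm1}].
\]
Call an integer matrix $V=\left(\begin{smallmatrix}0&F\\G&0\end{smallmatrix}\right)$ with square blocks \emph{split} if $F+\epsilon G^T$ is unimodular.

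\begin{theorem}\label{thm:criterion}
To each split matrix $V$ one can associate a simple knot $K_V\cong S^{2q-1}\subset\R^{m}$ so that the following hold.
\begin{enumerate}
\item For a suitable generator $t$ of the deck group, the Alexander module of $K_V$ in degree $q$ is the direct sum of the modules presented by $tF+\epsilon G^T$ and $tG+\epsilon F^T$. The Blanchfield pairing vanishes on one of the two summands.
\item If $V_0$ and $V_1$ are congruent over $\Z$, then $K_{V_0}$ and $K_{V_1}$ have Legendrian isotopic conormals. So do their $r$-twist spins, for every $r$.
\end{enumerate}
\end{theorem}

What makes this useful is a sign. The Seifert matrix that corresponds to the pairing in (1) is $\left(\begin{smallmatrix}0&F\\-G&0\end{smallmatrix}\right)$, and not $V$. One bilinear form can be put in split shape in several ways, and the Seifert matrices obtained by changing the sign of one block can then define different knots.

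Several ingredients have precedents. Legendrian graphs governed by a sublevel set appear in \cite{EG,AS,LS}. The description of one-sided hypersurfaces by linking forms is that of Browder--Livesay and L\'opez de Medrano \cite{BL,LdM}. Pfaffians of skew-hermitian forms were studied by Bayer \cite{Ba}. From symplectic topology we use Gromov's $h$-principle for subcritical isotropic embeddings and the cancellation of subcritical Weinstein handles \cite{CE}. We do not use loose Legendrians.

\subsection{Relation to knot contact homology}

This paragraph is motivation only, and nothing below relies on it. The argument of \cite{ENS} recovers the group ring of the knot group, and then the group from its ring. In higher dimensions the role of the group ring is played by chains on the loop space of the exterior \cite{As}. There a class $x$ can be multiplied by the meridian $\mu$ on either side, whereas the Alexander module only has the operation $tx=\mu x\mu^{-1}$. A substitution $x\mapsto x\mu$ is therefore available in the algebra although it has no counterpart for knots. Applied to half of the generators, it turns the presentation matrix of $K_V$ into one in which $V$ occurs as a whole, with no reference to its blocks. The M\"obius band below is a geometric form of this substitution.

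\subsection{Outline of the paper}

Section~\ref{sec:graphs} sets up a local model of two-sheeted Legendrian graphs. Section~\ref{sec:onesided} constructs isotopies of such graphs from congruences of matrices. Section~\ref{sec:conormals} converts these into isotopies of conormals and proves Theorem~\ref{thm:criterion}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Two-Sheeted Legendrian Graphs}\label{sec:graphs}

This section introduces the local model. We show that isotopies in it can be made small, and we give one extra isotopy that is needed when $q=2$.

\subsection{The model}

Let $S$ be a $(d-1)$-manifold without boundary and let $\tilde S\to S$ be a double cover with involution $T$. Put
\[
\tilde M=\tilde S\times\R,\qquad T(x,u)=(Tx,-u),\qquad M=\tilde M/T.
\]
We use coordinates $(x,u,p_x,p_u,z)$ on $J^1M$.

\begin{definition}
A function $g\colon\tilde M\to\R$ is \emph{admissible} if $g\circ T=-g$, if $g=u$ outside a compact set, and if $0$ is a regular value of $g$. Its $1$-jet is then a Legendrian embedding $j^1g\colon\tilde M\to J^1M$, with two sheets $\pm g$ over each point. Two admissible functions are \emph{equivalent} if these embeddings are joined by a compactly supported Legendrian isotopy.
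\end{definition}

The admissible functions with a given region $\{g\le0\}$ form a convex set. So an equivariant compactly supported isotopy of this region gives an equivalence. When the cover is trivial we choose one of its sheets and regard $g$ as a function on $S\times\R$.

For $A\subset S$, the \emph{band} over $A$ is
\[
\beta(A)=\{x\in A,\ u=z=0,\ p_x=0,\ |p_u|\le1\}\subset J^1M.
\]
The contact form vanishes on it, and it joins the two sheets of $j^1u$. A \emph{chart over $S$} for a Legendrian $\Lambda$ is a contact embedding $\iota$ of a neighborhood $\UU$ of $\beta(S)$ into the ambient contact manifold, with $\iota^{-1}(\Lambda)=j^1u\cap\UU$.

\begin{lemma}\label{lem:squeeze}
Let $\UU$ be a neighborhood of $\beta(S)$. Let $g_0,g_1$ be equivalent admissible functions such that $g_i-u$ is supported over an open set $S_0\subset S$. Then each $g_i$ can be deformed, through admissible functions with the same property, to a function $g_i'$ such that $j^1g_0'$ and $j^1g_1'$ are isotopic through Legendrian embeddings that differ from $j^1u$ only in a compact subset of $\UU$.
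\end{lemma}

\begin{proof}
Let $L_\tau$, $\tau\in[0,1]$, be the given isotopy, taken constant near $\tau=0,1$. Say it agrees with $j^1u$ over $|u|\ge a$. Choose compactly supported $\rho_\tau\colon S\to[0,1]$, equal to $1$ near the projection of the set where $L_\tau\ne j^1u$, and supported in $S_0$ for $\tau=0,1$. Given $\eta>0$, choose an even function $\kappa\colon\R\to(0,1]$ that is a very small constant on $[-a,a]$, equals $1$ outside a compact set, and satisfies $0\le u\kappa'(u)\le\eta$.

Multiplication by the positive function $1-\rho_\tau(x)(1-\kappa(u))$ induces a contactomorphism of $J^1M$. It takes $L_\tau$ to a Legendrian on which $|p_u|\le1+\eta$. Next apply the contactomorphism induced by $f(x,u)\mapsto\delta f(x,u/\delta)$. This preserves $j^1u$ and $p_u$, and multiplies $u$, $z$, $p_x$ by $\delta$. For small $\eta$, and then small $\delta$, the whole modification lies in $\UU$.
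\end{proof}

\subsection{A crossing change in dimension four}

Let $\mathcal T$ be a tangle of arcs in $B^3$. Choose $h\colon B^3\to[-1,1]$ with $0$ a regular value and $\{h\ge0\}$ a tubular neighborhood of $\mathcal T$. Then
\[
A(\mathcal T)=\{(x,y)\in B^3\times\R: h(x)+y^2\le0\}
\]
is the product of the tangle exterior with an interval, with corners rounded.

\begin{lemma}\label{lem:flip}
Let $d=4$. Suppose that a box $B^3\times\R\subset\tilde M$ is disjoint from its image under $T$ and meets $\{g\le0\}$ in $A(\mathcal T)$. Let $\mathcal T'$ differ from $\mathcal T$ by a crossing change, and let $g'$ be an admissible function obtained by equivariantly replacing $A(\mathcal T)$ with $A(\mathcal T')$. Then $g$ and $g'$ are equivalent.
\end{lemma}

\begin{proof}
Over the box, subtract one sheet from both. We may assume that the sheets become the zero section and $j^1(h+y^2)$ on as large a compact part of the box as we need. It suffices to move the second sheet in the complement of the first, since the resulting pair of graphs can be made symmetric again by adding a function to both.

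Choose $h'$ for $\mathcal T'$ with $h'=h$ near $\d B^3$. Let $\chi(y)$ be a slowly varying cutoff equal to $1$ on $[-3,3]$, and put
\[
f_0=h-y^2,\qquad f_1=h+\chi(y)(h'-h)-y^2.
\]
The sets $\{f_i\ge0\}$ are tubular neighborhoods of $\mathcal T$ and $\mathcal T'$ in the $4$-manifold $B^3\times\R$, so they are isotopic relative to the boundary. Hence there is a compactly supported homotopy $f_\tau$ through functions with $0$ as a regular value.

The contactomorphism
\[
\varphi(x,y,p_x,p_y,z)=(x,\ y+p_y,\ p_x,\ p_y,\ z+\tfrac12p_y^2)
\]
fixes the zero section and takes $j^1(h-y^2)$ to $j^1(h+y^2)$. So $\varphi(j^1f_\tau)$ is a compactly supported isotopy of $j^1(h+y^2)$ that avoids the zero section. We may assume $\d_y^2f_1<-1$, so that $\varphi(j^1f_1)$ is again a graph. For $|y|\le3$ it is the graph of $h'+y^2$. We may also assume $|\d_yf_1+2y|\le1$, so that for $|y|\ge3$ its height is at least $-1-y^2+\frac12(2|y|-1)^2>0$. Its sublevel set is therefore $A(\mathcal T')$.
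\end{proof}

\section{One-Sided Hypersurfaces and Matrices}\label{sec:onesided}

In this section we attach an admissible function to each square integer matrix, and prove that congruent matrices give equivalent functions. The base is
\[
S_1=\hat S/\theta,\qquad \hat S=\R\times\R\times\R^{d-3},\qquad\theta(x_0,x_1,x')=(x_0+1,-x_1,x'),
\]
with double cover $\tilde S_1=\hat S/\theta^2$. Note that $\theta$ reverses the orientation of $\hat S$, and that $M$ is orientable.

\subsection{Systems of disks}

\begin{definition}
A \emph{system} is a finite ordered family of disjoint, oriented, properly embedded $q$-disks $D_i\subset\tilde S_1\times[0,\infty)$, with chosen lifts to $\hat S\times[0,\infty)$. We require that the disks can be simultaneously pushed into the boundary, and that the link $\alpha=\bigcup\alpha_i$, where $\alpha_i=\d D_i$, is disjoint from $T\alpha$.
\end{definition}

Add thin neighborhoods of the $D_i$ to $\{u\le0\}$, and remove the corresponding neighborhoods of the $TD_i$. The result is the region $\{g\le0\}$ of an admissible function, whose equivalence class depends only on the isotopy class of the system. Using the lifts, define
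\[
\ell_{ij}^k=\lk(\alpha_i,\theta^k\alpha_j)\qquad(k\text{ odd}).
\]
Linking of $(q-1)$-spheres in $\R^{2q-1}$ is $(-1)^q$-symmetric, and $\theta^k$ reverses orientation. Hence
\begin{equation}\label{eq:sym}
\ell_{ij}^{-k}=\epsilon\,\ell_{ji}^k.
\end{equation}

\begin{proposition}\label{prop:linking}
Systems with the same linking numbers $\ell^k_{ij}$ give equivalent functions.
\end{proposition}

\begin{proof}
Let $k>0$ be odd. A \emph{crossing move} of type $(i,j,k,\pm)$ pushes a thin finger of $\alpha_i$ along an arc and across $\theta^k\alpha_j$, dragging a collar of $D_i$ with it. It changes $\ell^k_{ij}$ by $\pm1$ and changes no other linking number with positive exponent.

Any two systems with the same number of disks are related by isotopies and crossing moves. Indeed, one can shrink the disks to small standard ones, and a generic such isotopy violates $\alpha\cap T\alpha=\emptyset$ at finitely many moments, each of which is a move along a short arc. Moves along disjoint arcs commute, and the inverse of a move is a move with the opposite sign. So it is enough to show that the result of a move depends only on its type, up to modifications that preserve the equivalence class and commute with further moves.

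Suppose $q\ge3$. Homotopic arcs are then isotopic in the complement of the link, by general position in dimension $2q-1$. A finger along a given arc is specified by a path of oriented $(q-1)$-planes in its normal space $\R^{2q-2}$, ending transverse to $\theta^k\alpha_j$. The oriented Grassmannian is simply connected, so the sign determines this path up to homotopy. Thus the result is well defined up to isotopy.

Suppose $q=2$. An unlink in the boundary of $S^1\times B^3$ bounds a unique family of boundary-parallel disks up to isotopy \cite[Section 2]{MZ}, so a system is determined by its link. Two framed arcs of the same type are related by isotopy and by passing the arc through strands of the link or through itself. (To remove a twist, spin an end of the arc about its strand and then pass the arc through that strand.) Each passage changes the result by $\Delta$-moves, in each of which two of the three strands are the clasped ones \cite{MN,Ha}. Lifted to $\tilde S_1$, such a $\Delta$-move involves strands of both $\alpha$ and $T\alpha$. It is supported in a ball, which later arcs can avoid. It remains to show that it preserves the equivalence class.

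After applying $T$, we may assume that two strands lie in $T\alpha$ and the third lies in $\alpha$. A $\Delta$-move inserts the Borromean commutator $A_{12}A_{23}A_{12}^{-1}A_{23}^{-1}$ of pure braid generators into a trivial $3$-braid. So after an isotopy of the third strand it has the following form. The first two strands are $\{w_1,w_2\}\times[-2,2]\subset D^2\times[-2,2]$, the third avoids $D^2\times\{\pm1\}$, and we insert opposite full twists in the first two at $-1$ and $1$.

Near this place the two disks in $\{u\le0\}$ are the products of $w_1$ and $w_2$ with a piece of the lower half-plane. In that half-plane take a shallow arc from $-1$ to $1$, extend it slightly past its ends, and thicken it to a strip. The product of $D^2$ with this strip is a box as in Lemma~\ref{lem:flip}, where $y$ runs along the arc and $\mathcal T$ is the trivial two-strand braid running across the strip. By that lemma we may replace $\mathcal T$ with a full twist. The new disks arise from the old ones by rotating $w_1,w_2$ through an angle that grows from $0$ to $2\pi$ across the strip. They are therefore still boundary-parallel, and their boundary has acquired the two required twists.
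\end{proof}

\subsection{Congruent matrices}

Given a square integer matrix $V$, crossing moves produce a system with
\[
\ell^1_{ij}=V_{ij},\qquad \ell^k_{ij}=0\quad(k\ge3).
\]
Write $g_V$ for an associated admissible function.

\begin{proposition}\label{prop:congruent}
The equivalence class of $g_V$ depends only on the congruence class of $V$.
\end{proposition}

\begin{proof}
It is independent of choices by Proposition~\ref{prop:linking}. Reordering or reorienting the disks does not change the region. Now let $i\ne j$. Regard the disks as pushed in from disjoint disks in $\tilde S_1$. Join $\alpha_i$ to a parallel copy of $\alpha_j$ by a thin band that is compatible with the lifts and avoids the interiors of these disks, the link $T\alpha$, and its own image under $T$. Slide the handle around $D_i$ over the handle around $D_j$ along this band. The support of the slide is disjoint from its image under $T$, so the slide can be done equivariantly. The result is a system in which $\alpha_i$ is replaced by the band sum, and the $\ell^k$ change bilinearly. These operations generate all congruences.
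\end{proof}

\subsection{Split matrices}\label{ssec:split}

Let $\MM\subset S_1$ be the M\"obius band $\{|x_1|\le1,\ x'=0\}$, and let $S_0\cong S^1\times\R^{d-2}$ be a thin neighborhood of $\d\MM$. The preimage of $S_0$ in $\hat S$ consists of two disjoint contractible sets $\hat S_+$ and $\theta\hat S_+$, each invariant under $t=\theta^2$. The double cover is trivial over $S_0$, and we use the sheet covered by $\hat S_+$.

If $V$ is split, we can choose its system over $S_0$: put the disks $D_i$ of the first block over $\hat S_+$ and the disks $D_j'$ of the second block over $\theta\hat S_+$. In $\hat S_+\times\R$ we then see the $D_i$ above $u=0$ and translates of the $D_j'$ below. By \eqref{eq:sym}, their equivariant linking matrix is
\begin{equation}\label{eq:matrix}
\sum_k\lk(\alpha_i,t^k\theta^{-1}\alpha_j')\,t^k=(tF+\epsilon G^T)_{ij}.
\end{equation}

Removing a boundary-parallel $q$-disk from a $2q$-manifold amounts to adding a $(q-1)$-handle. So we can take $g_V$ to be a Morse function on $S_0\times\R$ with the following property.
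\begin{itemize}
\item[$(*)$] The critical points with $g_V<0$ have indices $q-1$ and $q$. Those with $g_V>0$ have indices $q$ and $q+1$. In each case the Morse differential over $R$ is the matrix \eqref{eq:matrix}, up to sign, transposition and $t\mapsto t^{-1}$.
\end{itemize}
From now on $g_V$ is chosen in this way when $V$ is split.

\section{From Graphs to Conormals}\label{sec:conormals}

We now place the model in $ST^*\R^m$. Each $g_V$ gives a closed Legendrian $\Lambda(g_V)$. We show that, up to subcritical handles, it is the boundary of a knot exterior $E$ in the boundary of $T^*E$, and deduce Theorem~\ref{thm:criterion}.

\subsection{The Legendrians $\Lambda(g)$}

Write $\R^m=\R^d\times\R$, with height coordinate $s$. Let $B\subset\R^d$ be a standard $S^1\times D^{d-1}$. Its interior contains a concentric copy of $S_*\times[-5,5]$, where $S_*=S^1\times D^{d-2}$ and the last coordinate is $u$. We regard $S_0$ as a neighborhood of the core of $S_*$.

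Let $g$ be admissible on $S_0\times\R$, and extend it by $u$. Replacing $g$ by $\delta g(x,u/\delta)$, we assume that $g=u$ for $|u|\ge1$ and that $|g|<1$ for $|u|<1$. Define a slab and a leaning wedge standing on its floor:
\[
\Pi_c=B\times[-3,c],\qquad
\Omega=\{(x,u,s): x\in S_*,\ u\ge-4,\ \max(g,-3)\le s\le2\}.
\]
We take closures and round corners without comment. The domain $E'=\Pi_3\setminus\Omega$ is a standard $S^1\times D^{m-1}$. We identify these domains for different $g$ by interpolating between the functions.

Coorient $\d E'$ into $E'$. Now lower the ceiling of the slab from $s=3$ to $s=0$, keeping the wedge fixed, so that the wedge sticks out through the ceiling. This gives a cooriented immersed hypersurface. Let
\[
\Lambda(g)\cong S^1\times S^{m-2}\subset ST^*\R^m
\]
be its conormal lift. The ceiling is cooriented by $-ds$, and the wedge has this coorientation only at the critical points of $g$ on its underside $s=g$. Since $0$ is a regular value, $\Lambda(g)$ is embedded.

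The covectors over $\Int S_*\times(-\frac32,\frac32)\times\R$ with negative $ds$ component form a $1$-jet space. There $\Lambda(g)$ consists of the two graphs $j^10$ and $j^1g$. After the substitution $f\mapsto2f-u$, this is a chart for $\Lambda(u)$ over $\Int S_*$.

\begin{lemma}\label{lem:mobius}
Near the core of $S_*$, identified with $\d\MM$, this chart extends to a chart for $\Lambda(u)$ over a neighborhood of $\MM$ in $S_1$.
\end{lemma}

\begin{proof}
The preimage $\tilde\MM\subset\tilde M$ is an annulus. The given chart embeds neighborhoods of its two boundary circles in $\Lambda(u)$, one in the ceiling and one in the underside of the wedge. Both circles represent the same generator of $\pi_1(\Lambda(u))$.

Since $M$ is orientable and homotopy equivalent to a circle, we can frame it and pull the framing back to $\tilde M$. This gives two loops of frames of $\Lambda(u)$. Together with the coorientation they give loops of frames of $\R^m$. These are homotopic, because both loops project to the same frames of $\R^d$ and both coorientations point downward. As $\pi_i(O(d))\to\pi_i(O(d+1))$ is bijective for $i\le1$, the two framed circles are homotopic in $\Lambda(u)$.

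Now embed $\tilde M\cong S^1\times\R^{d-1}$ in $\Lambda(u)$, extending the given germ along the first circle. Homotopic framed circles are isotopic in dimension $d\ge4$, so we can arrange to match the given germ along the second circle too. The Legendrian neighborhood theorem extends this embedding to a contact embedding near $\tilde\MM\subset j^1u$ that agrees with the given chart near the two circles.

The band $Z=\beta(\MM)$ is the orientable interval bundle over the M\"obius band. It is an isotropic solid torus with boundary $\tilde\MM\cup\beta(\d\MM)$, and we now have a contact embedding $\iota$ of a neighborhood of $\d Z$.

We claim that $d\iota$ extends formally over $Z$. The unitary frame bundle of the contact distribution on $ST^*\R^m$ has $\pi_2=0$, and has $\pi_1=\Z$ detected by the Maslov index. So we need only check that the Maslov index vanishes on $\d Z$. Both $J^1M$ and $ST^*\R^m$ carry a vertical Legendrian distribution. Along $\beta(\d\MM)$ the map $\iota$ matches these. Along $\tilde\MM$ both are transverse, within the contact planes, to the Legendrian sheets, which $\iota$ matches. The Lagrangian planes transverse to a given one form a contractible space, so the claim follows.

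Since $\dim Z=3<d$, the relative $h$-principle for subcritical isotropic embeddings \cite[Chapter 7]{CE} and the isotropic neighborhood theorem extend $\iota$ over a neighborhood of $Z$. Since $3+d<2d+1$, we may assume that $\iota(Z)$ meets $\Lambda(u)$ only along $\iota(\tilde\MM)$. A small enough neighborhood of $Z$ gives the chart.
\end{proof}

\begin{proposition}\label{prop:isotopy}
If $V_0$ and $V_1$ are congruent split matrices, then $\Lambda(g_{V_0})$ and $\Lambda(g_{V_1})$ are isotopic as parametrized Legendrians in $ST^*\R^m$.
\end{proposition}

\begin{proof}
A regular neighborhood of $\MM$ is a copy of $S_1$, and $S_0$ may be shrunk to lie in it. Apply Proposition~\ref{prop:congruent} there, and then Lemma~\ref{lem:squeeze} to the chart of Lemma~\ref{lem:mobius}. We get an isotopy between two modifications of $\Lambda(u)$, whose sheets over $S_*$ are the graphs of $(u\pm g_i')/2$. Adding $(g_i'-u)/2$ to both sheets is an isotopy to $\Lambda(g_i')$, which in turn is isotopic to $\Lambda(g_{V_i})$.
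\end{proof}

\subsection{The knots}

Let $g=g_V$ with $V$ split. Choose $c>0$ so that $[0,c]$ contains no critical value of $g$, and set
\[
\Omega'=\Omega\cap\{s\le c\},\qquad Y=\Omega\cap\{s\ge c\},\qquad C=\Pi_3\setminus\Omega'=E'\cup Y.
\]
After adding a collar, we regard $Y$ as a cobordism between $\d C$ and $\d E'$. The horizontal slices of $\Omega$ are sublevel sets of $g$. So by $(*)$, $Y$ is built from $\d C$ with handles of indices $q$ and $q+1$, and the dual handles have these same two indices. The differential is given by \eqref{eq:matrix}. It is invertible at $t=1$, so $Y$ is a homology cobordism.

Let $P=S^m\setminus E'\cong S^{m-2}\times D^2$. Insert the double of $Y$ between $E'$ and $P$:
\[
E=E'\cup Y\cup_{\d C}Y=C\cup_{\d C}Y,\qquad X=E\cup P.
\]
The manifold $X$ bounds the union of $D^{m+1}$ and $Y\times[0,1]$ along $\d E'\times[0,1]$, which is contractible. Also $X$ is simply connected, as we see below. Since $m+1\ge6$, the $h$-cobordism theorem gives $X\cong S^m$. We define
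\[
K_V=S^{m-2}\times\{0\}\subset P\subset X.
\]
Its exterior is $E$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion} (1)]
By $(*)$, $\Pi_3$ is obtained from $C$ with handles of indices $q+1$ and $q+2$. Hence $\pi_1(C)=\Z$. The manifold $E$ is obtained from $C$ with handles of index at least $2$, and retracts to $C$ by folding. So $\pi_1(E)=\Z$, generated by the meridian, and $X$ is simply connected.

The matrix \eqref{eq:matrix} has nonzero determinant. Therefore the infinite cyclic cover $\tilde E$ has reduced homology only in degree $q$, and the knot is simple. The retraction gives
\[
H_q(\tilde E)=H_q(\tilde C)\oplus H_q(\tilde E,\tilde C).
\]
The summands are presented by the handle decompositions of $Y$ from its two ends. For a suitable generator $t$, the matrices are \eqref{eq:matrix} and its conjugate transpose $\epsilon t^{-1}(tG+\epsilon F^T)$, in some order.

Classes in $H_q(\tilde C)$ are already $R$-torsion in $\tilde C$, so their Blanchfield pairing can be computed with chains in $\tilde C$. It thus agrees with their pairing in $\Pi_3$. This vanishes, because the infinite cyclic cover of $\Pi_3$ is contractible.
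\end{proof}

\subsection{Weinstein handles}

For a compact $m$-manifold $Q$, let $W(Q)$ be its disk cotangent bundle with corners rounded, viewed as a Weinstein domain. We use the following standard facts; see \cite{CE,EGL}.

First, $\d W(Q)$ contains the Legendrian $\d Q$, and contains $ST^*Q$ over the complement of a thin collar. In a neighborhood of $\d Q$ modeled on $J^1(\d Q)$, the outward and inward conormals of a parallel copy of $\d Q$ are the graphs of constants of opposite signs. In particular both are Legendrian isotopic to $\d Q$.

Second, suppose that a Legendrian in the boundary of a Weinstein domain is identified with the incoming end of a cobordism $Y$. Then one can attach $W(Y)$ along it, and the outgoing end of $Y$ becomes a Legendrian in the new boundary. Each handle of $Y$ contributes a Weinstein handle of the same index, attached along a sphere in the Legendrian. The result depends only on the parametrized Legendrian isotopy class. Attaching $W(Y)$ to $W(Q)$ along $\d Q$ gives $W(Q\cup Y)$.

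\begin{proposition}\label{prop:handles}
Let $g=g_V$ and let $\BB\subset\R^m$ be a large ball. Up to deformation, the pair $(W(\BB),\Lambda(g))$ is obtained from $(W(E),\d E)$ by attaching Weinstein handles of indices between $2$ and $q+2$ away from the Legendrian.
\end{proposition}

\begin{proof}
Define $\Lambda'$ in the same way as $\Lambda(g)$, with $\Omega'$ in place of $\Omega$. Let $Q_0$ be a slight thickening of the union of $\Omega'$ with a large half-ball in $\{s\le0\}$. Let $Q_1$ be the same with $\Omega$ in place of $\Omega'$, so that $Q_1=Q_0\cup Y$. Take both to lie in the interior of $\BB$. We make four observations.

(a) \emph{The pair $(W(Q_1),\Lambda(g))$ is obtained from $(W(Q_0),\Lambda')$ by attaching $W(Y)$ along $\Lambda'$.} Above height $c/2$, the front of $\Lambda'$ is an outward cooriented parallel copy of $\d Q_0$. So this part of $\Lambda'$ is the graph of a positive constant in $J^1(\d Q_0)$. Deform it to the graph of a nonnegative function that vanishes on the region where the handles of $Y$ are attached. Attaching them along $\Lambda'$ is then the same as attaching them along $\d Q_0$, and produces $W(Q_1)$. The upper part of the new Legendrian is the graph of a nonnegative function on $\d Q_1$. Deforming this back to a constant gives $\Lambda(g)$.

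(b) \emph{The ball $\BB$ is obtained from $Q_1$ with handles of indices $q+1$ and $q+2$.} Fill in the space under the wedge by adding the sets $\{0\le s\le g\le a\}$, as $a$ grows from $0$ to $2$. A critical point of $g$ of index $i$ and positive value contributes a handle of index $i+1$, and the final domain is a standard ball. The corresponding Weinstein handles are attached along $\d Q_1$, and thus away from $\Lambda(g)$.

(c) \emph{The pair $(W(Q_0),\Lambda')$ is equivalent to $W(\BB)$ with the inward conormal of $\d C$.} Since $[0,c]$ contains no critical value, $Q_0$ is a standard ball, and we may replace it by $\BB$. Now raise the ceiling from $s=0$ back to $s=3$. The points of $\d\Omega'$ cooriented by $-ds$ all have negative height, so this is a Legendrian isotopy.

(d) \emph{The ball $\BB$ is obtained from $C$ with handles of indices $2$, $q+1$ and $q+2$.} We have seen this for $\Pi_3$, and one more $2$-handle gives a ball. The corresponding Weinstein handles are attached along $\d C$. So they avoid the inward conormal of a parallel copy of $\d C$, which is isotopic to $\d C$ in $\d W(C)$.

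By (c) and (d), $(W(Q_0),\Lambda')$ is $(W(C),\d C)$ with handles attached away from the Legendrian. These attachments commute with attaching $W(Y)$ along the Legendrian, which turns $(W(C),\d C)$ into $(W(E),\d E)$. Now apply (a) and (b).
\end{proof}

All of these handles are subcritical, since $q+2<m$. We remove them using the following theorem \cite[Theorem 14.1]{CE}. Given a flexible (for instance subcritical) Weinstein cobordism of dimension $2m>4$, any homotopy of its Morse function that is fixed near the boundary and has no critical points of index greater than $m$ lifts to a Weinstein homotopy. The lift is fixed near the negative boundary, and fixed up to scaling near the positive boundary.

Choose a point $x$ on the core $K$ of $P$, and let $\mathcal L=\Lambda_K\cup\Lambda_x\subset ST^*P$.

\begin{proposition}\label{prop:contacto}
Let $V_0,V_1$ be congruent split matrices, with associated spheres $X_0,X_1\supset P$. There is a contactomorphism $ST^*X_0\to ST^*X_1$ that is the identity near $\mathcal L$.
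\end{proposition}

\begin{proof}
Attach $W(P)$ to $W(\BB)$ along $\Lambda(g_{V_i})$. By Proposition~\ref{prop:isotopy}, for large $\BB$ the two results are identified with a single Weinstein domain $W$, by an identification that is the identity on $W(P)$. By Proposition~\ref{prop:handles}, $W$ is obtained from each $W(X_i)$ by attaching handles of indices between $2$ and $q+2$ away from $\mathcal L$.

The domain $W$ is simply connected and has the homology of $S^2\vee S^m$. The class $2c_1(W)$ evaluates on the generator of $H_2$ to the Maslov index of the circle factor of $\Lambda(g_{V_i})$. This is zero because the front is immersed. So we can kill $H_2$ by attaching a Weinstein $3$-handle away from $\mathcal L$. Call the result $W'$.

For each $i$, the complement of $W(X_i)$ in $W'$ is a cobordism from $ST^*X_i$ to $\d W'$ with handles of indices between $2$ and $q+2<m$. Since $W'$ has the homology of $S^m$, it is a simply connected $h$-cobordism. By Smale's argument its critical points can be cancelled without creating any of higher index. The quoted theorem lifts this to a family of Liouville fields $Z_\tau$, where $Z_1$ has no zeros.

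The stable manifolds of the zeros of all the $Z_\tau$ meet $ST^*X_i$ in a compact set of dimension at most $q+2$. Since $(q+2)+2q<4q+1$, a small contact isotopy moves $\mathcal L$, and hence a neighborhood of it, off this set. Flowing along $Z_\tau$ gives a path of contact embeddings of this neighborhood into $\d W'$. The path starts near the given inclusion and ends at the restriction of a contactomorphism $ST^*X_i\to\d W'$. By contact isotopy extension, we can make this contactomorphism agree with the inclusion near $\mathcal L$. Compose the one for $i=0$ with the inverse of the one for $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} (2)]
Identify $X_0$ and $X_1$ with $\R^m\cup\{\infty\}$ by diffeomorphisms that agree near $x$, send $x$ to $\infty$, and take the knots to long knots $K_0,K_1$ that equal $\R^{m-2}$ outside a compact set. Proposition~\ref{prop:contacto} gives a compactly supported contactomorphism $\Phi$ of $ST^*\R^m$ with $\Phi(\Lambda_{K_0})=\Lambda_{K_1}$. Let $A_\tau$ be the lift of translation by $\tau$ in a direction normal to $\R^{m-2}$, and put
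\[
\Psi_\tau=\Phi\circ A_\tau\circ\Phi^{-1}\circ A_\tau^{-1}.
\]
Then $\Psi_0$ is the identity. For large $\tau$ the support of $A_\tau\Phi^{-1}A_\tau^{-1}$ misses $\Lambda_{K_0}$, so $\Psi_\tau(\Lambda_{K_0})=\Lambda_{K_1}$. We obtain a Legendrian isotopy $\Lambda_\tau$ supported over some ball $B^m$. Closing up the long knots outside this ball proves the first assertion.

The product of $\Lambda_\tau$ with the zero section of $T^*S^1$ is an isotopy between the conormals of $K_0\times S^1$ and $K_1\times S^1$, supported over $B^m\times S^1$. Apply the diffeomorphism that rotates $B^m\times\{\phi\}$ about $\R^{m-2}$ through the angle $r\phi$. By definition \cite{Ze}, the $r$-twist spin is obtained by gluing the resulting pair to a fixed complementary piece. This proves the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We construct one bilinear form with many splittings. We then show that the resulting knots are distinct, and that suitable twist spins of them are distinct as well.

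\subsection{A form with many splittings}

Let $N>1$ be odd and squarefree. Put
\[
\Delta=t^{-(N-1)/2}\,\frac{t^N+1}{t+1},\qquad \OO=R/(\Delta),
\]
and write $\sigma\in\OO$ for the class of $t$. Since $\Delta$ is symmetric, $\OO$ has the involution $\bar\sigma=\sigma^{-1}$. Since $\Delta(1)=1$, the element $1-\sigma$ is a unit, and $\omega=(1-\sigma)^{-1}$ satisfies $\omega+\bar\omega=1$. Let
\[
\delta=\sigma-\sigma^{-1},\qquad\eta=\sigma\Delta'(\sigma).
\]
Both are non-zero-divisors and are negated by the involution. The trace dual of $\OO$ is $\eta^{-1}\OO$. We have $\OO/(\delta)=\Z/N$ with trivial involution, so the maximal ideals containing $\delta$ are the $\mm_p=(p,\delta)$ for primes $p\mid N$.

We will twice use the following fact. Suppose $h$ is a unimodular hermitian or skew-hermitian form on a projective $\OO$-module of rank two, and $L$ is an isotropic summand of rank one. Then $L$ has an isotropic complement, and so $h$ is determined up to isometry by its symmetry and the module $L$. Indeed, given any complement $L'$, define $f\colon L'\to L$ by $h(fv,w)=\omega h(v,w)$ for $v,w\in L'$. Then $\{v-fv\}$ is isotropic.

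On $\OO^2$ consider the hermitian form $h_+(v,w)=v_1\bar w_2+v_2\bar w_1$. Let $a$ be a positive divisor of $N$. The ideal $\mathfrak a=a\OO+\delta\OO$ is generated by $\delta$ locally at $\mm_p$ for $p\mid a$, and is the unit ideal elsewhere. So it is invertible, and
\[
L_a=\mathfrak a^{-1}\cdot(a,\delta)\subset\OO^2
\]
is an isotropic summand. Choose an isotropic complement $L_a'$.

Modulo $\mm_p$, the summands $L_a$ and $L_a'$ become the two coordinate axes. If $p\nmid a$, then $L_a$ becomes the first axis. If $p\mid a$, then $L_a$ is locally spanned by $(a/\delta,1)$. The element $a/\delta$ is negated by the involution and so lies in the maximal ideal. Thus $L_a$ becomes the second axis.

Let $\jmath$ be $1$ on $L_a$ and $-1$ on $L_a'$, and define $h_a(v,w)=h_+(\jmath v,w)$. This form is skew-hermitian and unimodular, and $L_a,L_a'$ are isotropic for it. Its Gram matrix $A_a$ in the standard basis satisfies
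\begin{equation}\label{eq:pf}
\det A_a=1,\qquad A_a\equiv\pm\begin{pmatrix}0&1\\-1&0\end{pmatrix}\pmod{\mm_p},
\end{equation}
with the minus sign exactly when $p\mid a$. These signs are the Pfaffians.

\begin{lemma}\label{lem:pf}
There is a positive integer $I$ with the following property. If $\gamma\in GL_2(\OO)$ and $\gamma^TA_b\bar\gamma$ is congruent modulo $I$ to $\pm A_a$ or $\pm\bar A_a$, then $b=a$ or $b=N/a$.
\end{lemma}

\begin{proof}
We first show that a unit $v\in\OO$ of finite order is congruent to $\pm1$ modulo $\delta$. The roots of $\Delta$ are the numbers $-\xi$ with $\xi^N=1$ and $\xi\ne1$. At each of them $v(-\xi)^N=\pm1$. Let $\xi_p$ denote a primitive $p$th root of unity. For distinct primes $p,p'$ dividing $N$, we have $v(-\xi_p)\equiv v(-\xi_p\xi_{p'})$ modulo a prime above $p'$, so the signs at $\xi_p$ and $\xi_p\xi_{p'}$ agree. By symmetry, the sign at $\xi_p$ is independent of $p$. Since $v(-\xi_p)=\pm\xi_p^j$, this sign is the residue of $v$ modulo $\mm_p$.

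By Chevalley's theorem \cite{Ch}, every finite index subgroup of the unit group of a number field contains a congruence subgroup. The same follows for $\OO^\times$. Let $e$ be the order of $(\Z/N)^\times$. Choose a multiple $I$ of $N$ such that every unit congruent to $1$ modulo $I$ is a $2e$-th power.

Now let $v=\det\gamma$. By \eqref{eq:pf}, $v\bar v\equiv1$ modulo $I$, so $v\bar v=w^{2e}$ for some unit $w$. The unit $v/\bar v$ has finite order by Kronecker's theorem, and hence so does $v/w^e$. Thus $v\equiv\pm1$ modulo $\delta$. Modulo $\mm_p$ we have $\gamma^TA_b\bar\gamma\equiv vA_b$ and $\bar A_a\equiv A_a$. So the signs in \eqref{eq:pf} for $a$ and $b$ either all agree or all differ.
\end{proof}

We now define the bilinear form. Put $J(v,w)=\Tr(h_+(v,w)/\eta)$, which is a unimodular alternating form on the abelian group $\OO^2$. Let $\lambda=1$ if $\epsilon=1$ and $\lambda=\delta$ if $\epsilon=-1$, so that $\bar\lambda=\epsilon\lambda$. On $\Gamma=\OO^2\oplus\OO^2$ set
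\[
\langle(v,v'),(w,w')\rangle=J(v,w')-\epsilon J(v',w),\qquad \nu(v,v')=(0,\lambda v).
\]
The pairing is unimodular and $\epsilon$-symmetric. The operator $\nu$ is anti-self-adjoint, and $\nu^2=0$. So $\tau=\sigma(1+\nu)$ is an isometry, and $\zeta=(1-\tau)^{-1}$ has adjoint $1-\zeta$. Define
\[
V(x,y)=\langle\zeta x,y\rangle.
\]

For each $a$, the subgroups $L_a\oplus L_a$ and $L_a'\oplus L_a'$ of $\Gamma$ are complementary, $\tau$-invariant and isotropic. In a basis adapted to them, $V$ has a matrix $V_a=\left(\begin{smallmatrix}0&F\\G&0\end{smallmatrix}\right)$. The matrices $tF+\epsilon G^T$ and $tG+\epsilon F^T$ are the two blocks of
\[
tV(x,y)+\epsilon V(y,x)=\langle(t\zeta+1-\zeta)x,y\rangle=\langle\zeta(t-\tau)x,y\rangle.
\]
So they are unimodular at $t=1$, and they present the two subgroups, with $t$ acting as $\tau$. Thus the $V_a$ are split, and they are all congruent. Write $K_a=K_{V_a}$. By Theorem~\ref{thm:criterion}, the $K_a$ have Legendrian isotopic conormals, and so do their $r$-twist spins.

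\subsection{Odd dimensions}

Let $H$ be the Alexander module of $K_a$ in degree $q$. Its Blanchfield pairing $\Bl\colon H\times H\to\Q(t)/R$ is nonsingular and $\epsilon$-hermitian \cite{Bl,Le2}. By Theorem~\ref{thm:criterion} (1), $H\cong\Gamma$, and $\Bl$ vanishes on $L_a\oplus L_a$ or on $L_a'\oplus L_a'$.

The polynomial $\Delta$ acts on $\Gamma$ as $\eta\nu$. So $\Delta^2H=0$, and $\bar H=H/\ker\Delta\cong\OO^2$ carries the $\epsilon$-hermitian form
\[
h(v,w)=\Delta^2\Bl(v,w)\bmod\Delta\ \in\OO.
\]

\begin{lemma}\label{lem:form}
The pair $(\bar H,h)$ is isometric to $(\OO^2,\eta\lambda h_a)$.
\end{lemma}

\begin{proof}
By nonsingularity, $\Bl$ identifies $\ker\Delta$ with the conjugate-linear maps from $H/\Delta H$ to $\Delta^{-1}R/R\cong\OO$. These factor through $\bar H$, because $\ker\Delta/\Delta H$ is finite. So $\Bl$ pairs $\ker\Delta$ perfectly with $\bar H$. The map $\Delta\colon\bar H\to\ker\Delta$ is $\eta\lambda$ times an isomorphism. Hence $h=\eta\lambda h'$ with $h'$ unimodular. Since $\overline{\eta\lambda}=-\epsilon\eta\lambda$, the form $h'$ is skew-hermitian. It has an isotropic summand isomorphic to $L_a$ or $L_a'$, and is therefore isometric to $h_a$.
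\end{proof}

A homeomorphism between the exteriors of $K_a$ and $K_b$ induces an isomorphism of the pairs $(\bar H,h)$, up to sign and conjugation. By Lemmas~\ref{lem:form} and~\ref{lem:pf}, it forces $b=a$ or $b=N/a$. If $N$ has $j+1$ prime factors, we obtain $2^j$ knots with pairwise non-homeomorphic exteriors. This proves Theorem~\ref{thm:main} for $n=2q-1$. For example, $N=15$ gives the pair $K_1,K_3$.

\subsection{Even dimensions}

Let $r$ be a multiple of $2N$. By Zeeman's theorem \cite{Ze}, the $r$-twist spin of $K_a$ is a fibered $2q$-knot. Its fiber is the punctured $r$-fold cyclic branched cover $\Sigma$ of $K_a$, and its monodromy is the deck transformation. As $\Sigma$ is $(q-1)$-connected, the knot is simple. Its exterior determines the fiber together with its boundary up to homotopy equivalence. It therefore determines the $R$-module $H_q(\Sigma)$ with its torsion linking form, up to sign and conjugation.

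Since $\tau^r-1=r\nu$, the Wang sequence gives
\[
H_q(\Sigma)=H/(t^r-1)H=\Gamma/r\nu\Gamma.
\]
The torsion subgroup is the image of $\ker\Delta$, and the quotient by it is $\bar H$. For $v,w\in\bar H$ the classes $\Delta v$ and $\Delta w$ are well-defined torsion elements.

\begin{lemma}\label{lem:link}
Up to a universal sign, $\lk(\Delta v,\Delta w)=\frac1r\Tr h(v,w)$ in $\Q/\Z$.
\end{lemma}

\begin{proof}
Represent $v,w$ by cycles in $\tilde E$ with disjoint projections to $E$. Choose a chain $c$ with $\d c=\Delta^2v$. The equivariant intersection number $f\in R$ of $c$ with $w$ represents $h(v,w)$.

Let $e\in\Q[t]/(t^r-1)$ be the idempotent that equals $1$ exactly at the roots of $\Delta$, and write $1-e=\Delta y$. In the $r$-fold cover of $E$ we have $\d(yc)=(1-e)\Delta v=\Delta v$. So the linking number is the coefficient of $t^0$ in $y\Delta f=(1-e)f$. Modulo $\Z$ this is minus the coefficient of $t^0$ in $ef$, and that coefficient is $\frac1r\sum_{\Delta(\xi)=0}f(\xi)$.
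\end{proof}

Suppose that the $r$-twist spins of $K_a$ and $K_b$ have homeomorphic exteriors. By Lemma~\ref{lem:link}, there is an isomorphism of the modules $\bar H$ that preserves $\Tr h$ modulo $r$, up to sign and conjugation. By sesquilinearity it preserves $h$ modulo $r\eta^{-1}\OO$. By Lemma~\ref{lem:form}, it then matches $h_a$ with $h_b$ modulo $r\eta^{-2}\lambda^{-1}\OO$. Choose $r$ so divisible that this ideal is contained in $I\OO$. Lemma~\ref{lem:pf} gives $b=a$ or $b=N/a$.

This proves Theorem~\ref{thm:main} for $n=2q$. As $q\ge2$ was arbitrary, the proof is complete. \qed

\subsection{A note on low dimensions}

The hypothesis $q\ge2$ is what makes the solid torus in Lemma~\ref{lem:mobius} and the handles in Proposition~\ref{prop:handles} subcritical. Both steps fail for $q=1$, in agreement with \cite{Sh,ENS}. Our $2$-knots would have been twist spins of examples with $q=1$, so the method says nothing about whether the conormal determines a knotted $2$-sphere in $\R^4$.

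\end{document}
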